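# Commuting involutions are determined by their root multiplicities: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baba and Ikawa classify the commutative compact symmetric triads of a simple group by their symmetric triads with multiplicities. We give a short proof that does not enumerate pairs of involutions. It reduces the problem to the classical theory of one involution, applied to the product of the two, and it shows that every isomorphism of the root data lifts to the Lie algebra. In an independent last section we also recover their table of multiplicities by counting weights.

## 1. The theorem

Let $\mathfrak g$ be a compact simple Lie algebra, with minus the Killing form as inner product. A *pair* means two commuting involutions $\theta_1,\theta_2$ of $\mathfrak g$, possibly equal. Put
$$\sigma=\theta_1\theta_2,\qquad \mathfrak h=\mathfrak g^{\sigma},\qquad \mathfrak q=\mathfrak g^{-\sigma},\qquad \theta=\theta_1|_{\mathfrak h}=\theta_2|_{\mathfrak h}.$$
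Choose a maximal abelian subspace $\mathfrak a$ of $\mathfrak h^{-\theta}=\mathfrak g^{-\theta_1}\cap\mathfrak g^{-\theta_2}$. All choices are conjugate under $\exp\operatorname{ad}\mathfrak h^\theta$. For $0\neq\alpha\in\mathfrak a^*$, let $m(\alpha)$ and $n(\alpha)$ be the multiplicities of the weight $i\alpha$ in $\mathfrak h_{\mathbb C}$ and $\mathfrak q_{\mathbb C}$. Put
$$\Sigma=\{m>0\},\qquad W=\{n>0\},\qquad \tilde\Sigma=\Sigma\cup W .$$
Then $(\tilde\Sigma,\Sigma,W;m,n)$ is Ikawa's *symmetric triad with multiplicities* [Ik]. We call it the *data* of the pair.

An *isomorphism* of data is a linear bijection $f:\mathfrak a\to\mathfrak a'$ with $m'(\alpha)=m(\alpha\circ f)$ and $n'(\alpha)=n(\alpha\circ f)$. To *twist* data by a character $\chi:\mathbb Z\tilde\Sigma\to\{\pm1\}$ is to interchange $m(\alpha)$ and $n(\alpha)$ whenever $\chi(\alpha)=-1$. In [BI], isomorphism of data is written $\equiv$, and isomorphism after a twist is written $\sim$.

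For pairs, $\equiv$ means simultaneous conjugacy under $\operatorname{Aut}\mathfrak g$. Matsuki's coarser relation $\sim$ also allows $\theta_2$ alone to be conjugated by an inner automorphism.

**Theorem.** *Let $(\theta_1,\theta_2)$ and $(\theta_1',\theta_2')$ be pairs on $\mathfrak g$. Every isomorphism $f:\mathfrak a\to\mathfrak a'$ of their data extends to an automorphism of $\mathfrak g$ that conjugates $(\theta_1,\theta_2)$ to $(\theta_1',\theta_2')$ or to $(\theta_2',\theta_1')$.*

**Corollary** (the classification theorems of [BI, §§4.3–4.5]). *Up to interchanging the two involutions:*

1. *two pairs are $\equiv$-equivalent if and only if their data are isomorphic;*
2. *two pairs are $\sim$-equivalent if and only if their data are isomorphic after a twist.*

The same holds for the simply connected group $G$, since $\operatorname{Aut}G=\operatorname{Aut}\mathfrak g$. The case where $\theta_1$ and $\theta_2$ are inner conjugate (type (IV) in [BI]) is included. In that case $(\theta_1,\theta_2)\sim(\theta_2,\theta_1)$, so (2) needs no interchange.

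### Previous work

Berger [Be] classified pairs in their noncompact form, as semisimple symmetric pairs. Other classifications are due to Helminck [Hk], Chuah–Huang [CH] and Huang–Yu [HY]. Multiplicities were tabulated from Berger's list by Oshima–Sekiguchi [OS] and Baba [Ba]. Matsuki [M2] found the $\sim$-classes.

Baba and Ikawa [BI] start from their list of $\sim$-classes by double Satake diagrams [BI0] and from a classification of abstract data. They compute the data of each class, read (2) off the resulting table, and deduce (1) from (2). I know of no earlier proof of the Corollary that avoids enumerating the pairs.

In the June 2025 version of [BI], the deduction of (1) asserts that a twist preserving the isomorphism class of the data must be trivial. This is not so in general. For the fixed algebras $\mathfrak{so}(2k),\mathfrak{sp}(k)\subset\mathfrak{su}(2k)$ one has $m=n$, and every twist preserves the data. Our argument has no such step.

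### What is new

We prove (1) directly, in the stronger form of the Theorem, and (2) follows in a few lines. The proof uses no classification of pairs or of abstract data, no double Satake diagrams, and no table of $(m,n)$. It treats types (I)–(IV) together. Like [BI], it does use the classical classification of *single* involutions.

The idea is as follows. After a twist, $m$ determines an ideal of $\mathfrak h$, and this ideal determines $\sigma$. Then $n$ determines how the ideal acts on $\mathfrak q$. Finally, Schur's lemma leaves only two involutive extensions of $\theta$ to $\mathfrak g$, namely $\theta_1$ and $\theta_2$.

Twisting, and normalizing on simple roots, come from [OS]. Recovering a bracket from the isotropy representation is Cartan's idea. Working in the centralizer of one involution is familiar from [Be, HY].

## 2. Classical facts

For a module $U$ and an automorphism $\psi$, let $U^\psi$ be $U$ with $X$ acting as $\psi X$. Write $\bar U$ for the conjugate module, which is also the dual. A *Chevalley involution* of a compact Lie algebra is one equal to $-1$ on a maximal abelian subalgebra. It preserves every ideal and takes each module to its dual.

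Call $(\mathfrak s,\theta)$ *irreducible* if $\mathfrak s$ is compact simple and $\theta$ is an involution, or if $\mathfrak s=\mathfrak u\oplus\mathfrak u$ with $\mathfrak u$ compact simple and $\theta(X,Y)=(Y,X)$.

Besides Cartan's list of involutions, reproduced in Lemma 1, we use four facts.

**(A)** $\tilde\Sigma$ is a nonempty irreducible root system spanning $\mathfrak a^*$, possibly nonreduced [OS; Ik, Theorem 4.33]. When $\theta_1,\theta_2$ are inner conjugate, it is the usual restricted root system of $\theta_1$.

**(B)** If $\sigma\ne1$, then $\mathfrak q$ is an irreducible real $\mathfrak h$-module. If $\mathfrak h$ is semisimple, then $Q=\mathfrak q_{\mathbb C}$ is irreducible. Otherwise $\mathfrak q_{\mathbb C}=Q\oplus\bar Q$, where the summands are irreducible and are the two weight spaces of the centre of $\mathfrak h$ [He, Ch. VIII, §§5–6; Ka, §8.6].

**(C)** For irreducible $(\mathfrak s,\theta)$ and $(\mathfrak s',\theta')$, every linear bijection $\mathfrak a\to\mathfrak a'$ matching the restricted roots and their multiplicities extends to an isomorphism $\psi:\mathfrak s\to\mathfrak s'$ with $\psi\theta=\theta'\psi$.

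The existence of *some* isomorphism in (C) is classical [Ar; He, Ch. X, Table VI], and is also used in [BI]. It then suffices to lift automorphisms of the restricted root system; compare [So]. The Weyl group lifts to $\exp\operatorname{ad}\mathfrak s^\theta$, and $-1$ lifts to $\theta$. These generate all automorphisms except in type $D_{2k}$, $k\ge2$. In that type the table shows that $\theta$ is a Chevalley involution or the swap on $\mathfrak u\oplus\mathfrak u$, and the usual diagram automorphisms supply the lifts.

**(D)** $\operatorname{Int}\mathfrak g=K_1\exp(\operatorname{ad}\mathfrak a)K_2$, where $K_i=\exp\operatorname{ad}\mathfrak g^{\theta_i}$ (Hermann; see [M1, Theorem 1]). This is needed only for the "only if" part of (2).

## 3. Two lemmas on single involutions

**Lemma 1.** *Let $\sigma,\sigma'\in\operatorname{Aut}\mathfrak g$ have square $1$. Let $\mathfrak s\subset\mathfrak g^\sigma$ and $\mathfrak s'\subset\mathfrak g^{\sigma'}$ be nonzero semisimple ideals that are isometrically isomorphic. Then some automorphism of $\mathfrak g$ carries $(\sigma',\mathfrak s')$ to $(\sigma,\mathfrak s)$.*

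*Proof.* If $\sigma$ or $\sigma'$ is $1$, then $\mathfrak s=\mathfrak s'=\mathfrak g$ and both are $1$. Otherwise the fixed algebras appear in Cartan's list [He, Ch. X, Table V], where $p+q=N$:

| $\mathfrak g$ | fixed algebras |
|---|---|
| $\mathfrak{su}(N)$, $N\ge3$ | $\mathfrak{su}(p)+\mathfrak{su}(q)+\mathbb R$; $\mathfrak{so}(N)$; $\mathfrak{sp}(N/2)$ |
| $\mathfrak{sp}(N)$, $N\ge1$ | $\mathfrak{sp}(p)+\mathfrak{sp}(q)$; $\mathfrak u(N)$ |
| $\mathfrak{so}(N)$, $N\ge7$ | $\mathfrak{so}(p)+\mathfrak{so}(q)$; $\mathfrak u(N/2)$ |
| $G_2$ | $A_1+A_1$ |
| $F_4$ | $C_3+A_1$; $B_4$ |
| $E_6$ | $C_4$; $A_5+A_1$; $D_5+\mathbb R$; $F_4$ |
| $E_7$ | $A_7$; $D_6+A_1$; $E_6+\mathbb R$ |
| $E_8$ | $D_8$; $E_7+A_1$ |

An isometric isomorphism preserves the type and the Dynkin index of each simple ideal. In $\mathfrak{so}(8)$, the entries $\mathfrak u(4)$ and $\mathfrak{so}(6)+\mathfrak{so}(2)$ are conjugate by triality. Apart from this, different entries of a row have isomorphic simple ideals only in these cases:

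- $\mathfrak{so}(N)$ and a block $\mathfrak{su}(p)$ in $\mathfrak{su}(N)$, for $N=3,4,6$;
- $\mathfrak u(2)$ and a block $\mathfrak{sp}(1)$ in $\mathfrak{sp}(2)$;
- blocks $\mathfrak{so}(3)$ and $\mathfrak{so}(4)$ in $\mathfrak{so}(N)$.

In each case the simple ideals of the first have index at least $2$, and those of the second have index $1$. So we may assume $\sigma'=\sigma$.

Within one entry, simple ideals of equal type and index arise only from two equal blocks or from an $\mathfrak{so}(4)$. (The indices in $G_2$ are $1$ and $3$.) They are interchanged by swapping the blocks or by a reflection in $O(4)$. For $\mathfrak{so}(4)+\mathfrak{so}(4)\subset\mathfrak{so}(8)$, the symmetries of the extended Dynkin diagram permute the four ideals arbitrarily. Hence we can also carry $\mathfrak s'$ to $\mathfrak s$. ∎

**Lemma 2.** *Let $(\mathfrak s,\theta)$ be irreducible, with $\mathfrak a$ maximal abelian in $\mathfrak s^{-\theta}$. Let $U$ be an irreducible complex $\mathfrak s$-module, and let $U'=U^\psi$ for some $\psi\in\operatorname{Aut}\mathfrak s$. Assume:*

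- *(i) $U^\theta\cong U$ and $(U')^{\theta}\cong U'$;*
- *(ii) $U\oplus\bar U\cong U'\oplus\bar U'$ as $\mathfrak a$-modules;*
- *(iii) if $\mathfrak s\cong\mathfrak{so}(8)$, then a transposition in $\operatorname{Out}\mathfrak s=S_3$ fixes the class of $U$.*

*Then there is $\tau\in\operatorname{Aut}\mathfrak s$, commuting with $\theta$ and trivial on $\mathfrak a$, such that $U^{\psi\tau}\cong U$ or $\bar U$.*

*Proof.* For a simple algebra not of type $D_{2k}$, $k\geq 2$, a Chevalley involution generates the outer automorphism group. So every automorphism takes a module to itself or its dual. In type $D_{2k}$ every module is self-dual.

Suppose $\mathfrak s=\mathfrak u\oplus\mathfrak u$. Then $\mathfrak a=\{(H,-H):H\in\mathfrak t\}$ for a Cartan subalgebra $\mathfrak t$ of $\mathfrak u$. By (i), $U=V\boxtimes V$ and $U'=V'\boxtimes V'$, where $V'$ is obtained from $V$ by an automorphism of $\mathfrak u$. Outside type $D_{2k}$ this gives $V'\cong V$ or $\bar V$. In type $D_{2k}$, (ii) says that the characters of $V$ and $V'$ have the same square, so $V'\cong V$. Take $\tau=1$.

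For simple $\mathfrak s$, the choice $\tau=1$ works unless $\mathfrak s$ has type $D_{2k}$ and $U'\not\cong U$. Assume this. The orbit of $U$ under $\operatorname{Out}\mathfrak s$ has two elements if $k>2$, and three if $k=2$, by (iii). In both cases $\operatorname{Out}\mathfrak s$ is the full symmetric group of the orbit. Since $\theta$ fixes two elements of the orbit, it is inner.

Identify $\mathfrak s$ with $\mathfrak{so}(4k)$ so that reflections of $\mathbb R^{4k}$ interchange $U$ and $U'$. Their highest weights are then $(\lambda_1,\dots,\lambda_{2k-1},\pm\lambda_{2k})$ with $\lambda_{2k}\neq0$. A complex structure $H\in\mathfrak{so}(4k)$ is conjugate to one of the dominant elements $(1,\dots,1,\pm1)$. So the largest eigenvalues of $-iH$ on $U$ and $U'$ differ. By (ii), $\mathfrak a$ contains no complex structure. Neither does $\mathfrak s^{-\theta}$, whose elements are all conjugate into $\mathfrak a$.

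Write $\theta=\operatorname{Ad}s$, with $s\in SO(4k)$ and $s^2=\pm1$. If $s^2=-1$, some complex structure anticommutes with $s$, since $\mathbb R^{4k}=\mathbb H^k$. The same is true if $s^2=1$ and its eigenspaces have equal dimension. Hence $s^2=1$ with eigenspaces of unequal dimension. The standard form of $\mathfrak a$ (singular value decomposition) now shows that $\mathfrak a$ kills a nonzero vector in the larger eigenspace. Take $\tau$ to be conjugation by the reflection in that vector. ∎

## 4. Proof of the Theorem and the Corollary

**Step 1. We may assume that $\Sigma$ contains a base of $\tilde\Sigma$.**

Given a character $\chi:\mathbb Z\tilde\Sigma\to\{\pm1\}$, choose $Y\in\mathfrak a$ with $e^{2i\alpha(Y)}=\chi(\alpha)$ for all roots $\alpha$. Put $t=e^{\operatorname{ad}Y}$ and $\varepsilon=t^2$. Then $\varepsilon$ acts by $\chi(\alpha)$ on the $\alpha$-root space and trivially on the centralizer of $\mathfrak a$. From $\theta_it\theta_i=t^{-1}$ and $\varepsilon^2=1$ we get
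$$t\theta_it^{-1}=\varepsilon\theta_i=\theta_i\varepsilon .\tag{$*$}$$
So $(\theta_1,\varepsilon\theta_2)$ is a pair, it is $\sim$-equivalent to $(\theta_1,\theta_2)$, and it has the same $\mathfrak a$. Its product is $\varepsilon\sigma$, so its data are the twist by $\chi$.

Define $t',\varepsilon'$ from $f(Y)$. Then $f$ is an isomorphism of the twisted data. Suppose the Theorem holds for the twisted pairs, with extension $\varphi$. Since $\varphi\varepsilon\varphi^{-1}=\varepsilon'$, the map $\varphi$ conjugates $(\theta_1,\theta_2)$ to $(\theta_1',\theta_2')$ or to $(\varepsilon'\theta_2',\varepsilon'\theta_1')$. In the second case $t'\varphi$ also extends $f$, and by $(*)$ it conjugates $(\theta_1,\theta_2)$ to $(\theta_2',\theta_1')$.

We may therefore twist freely. Fix a base of $\tilde\Sigma$, and take $\chi=-1$ on exactly those simple roots where $m=0$. After this twist, $\Sigma$ contains the base.

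**Step 2. The function $m$ determines $\sigma$.**

By (A), $\Sigma$ now spans $\mathfrak a^*$ and is irreducible. It is the restricted root system of $(\mathfrak h,\theta)$. A central element of $\mathfrak h$ negated by $\theta$ lies in $\mathfrak a$ and is killed by $\Sigma$, so it is zero. By irreducibility, $\theta$ is nontrivial on just one minimal $\theta$-stable ideal. Thus
$$\mathfrak h=\mathfrak s\oplus\mathfrak r,\qquad(\mathfrak s,\theta)\text{ irreducible},\qquad\theta|_{\mathfrak r}=1,\qquad\mathfrak a\subset\mathfrak s ,$$
as a sum of ideals. Likewise $\mathfrak h'=\mathfrak s'\oplus\mathfrak r'$.

By (C), $f$ extends to an isomorphism $\psi:\mathfrak s\to\mathfrak s'$ with $\psi\theta=\theta'\psi$. It is isometric on $\mathfrak a$, because
$$\|H\|^2=\sum_{\alpha\in\tilde\Sigma}\bigl(m(\alpha)+n(\alpha)\bigr)\,\alpha(H)^2\qquad(H\in\mathfrak a).$$
Inner products on $\mathfrak s$ invariant under $\operatorname{ad}\mathfrak s$ and $\theta$ are proportional, so $\psi$ is an isometry. By Lemma 1, after conjugating the second pair we may assume that $\sigma'=\sigma$ and $\mathfrak s'=\mathfrak s$. Then also $\mathfrak r'=\mathfrak r$.

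If $\sigma=1$, then $\mathfrak s=\mathfrak g$ and $\psi$ is the required automorphism. Assume $\sigma\ne1$.

**Step 3. The function $n$ lets us extend $\psi$ to $\mathfrak g$.**

Take $Q$ as in (B), and write $Q=U\boxtimes R$ with $U$ and $R$ irreducible modules for $\mathfrak s$ and $\mathfrak r$. We check the hypotheses of Lemma 2.

(i) Both $\theta_1$ and $\theta_1'$ fix the centre of $\mathfrak h$ pointwise, so they preserve $Q$. Hence $U^\theta\cong U\cong U^{\theta'}$, and $U^{\psi\theta}=U^{\theta'\psi}\cong U^\psi$.

(ii) Since $f$ matches $n$ with $n'$, the $\mathfrak a$-modules $\mathfrak q_{\mathbb C}$ and $\mathfrak q_{\mathbb C}^\psi$ have the same nonzero weights with multiplicity. They have the same dimension, so they are isomorphic. This gives (ii), because $\mathfrak q_{\mathbb C}\oplus\mathfrak q_{\mathbb C}$ is a multiple of $U\oplus\bar U$.

(iii) If $\mathfrak s\cong\mathfrak{so}(8)$, Cartan's list gives $\mathfrak g=\mathfrak{so}(N)$ or $\mathfrak{su}(8)$. Then $U$ is $\mathbb C^8$ or its traceless symmetric square, and reflections fix its class.

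Replacing $\psi$ by $\psi\tau$, we obtain $U^\psi\cong U$ or $\bar U$. Extend $\psi$ to $\mathfrak h$, using the identity of $\mathfrak r$ in the first case and a Chevalley involution of $\mathfrak r$ in the second. The extension is an isometric automorphism with $\psi\theta=\theta'\psi$, and $Q^\psi\cong Q$ or $\bar Q$. Hence $\mathfrak q^\psi\cong\mathfrak q$.

So there is a linear bijection $T$ of $\mathfrak q$ with $T[Z,X]=[\psi Z,TX]$ for $Z\in\mathfrak h$ and $X\in\mathfrak q$. As $\mathfrak q$ is irreducible, we can rescale $T$ to be orthogonal. For $X,X'\in\mathfrak q$ and $Z\in\mathfrak h$,
$$\langle[TX,TX'],\psi Z\rangle=\langle[\psi Z,TX],TX'\rangle=\langle[Z,X],X'\rangle=\langle\psi[X,X'],\psi Z\rangle .$$
Therefore $[TX,TX']=\psi[X,X']$. So $\varphi=\psi\oplus T$ is an automorphism of $\mathfrak g$ that extends $f$ and commutes with $\sigma$.

**Step 4. Schur's lemma.**

The involutions $\varphi\theta_1\varphi^{-1}$ and $\theta_1'$ agree on $\mathfrak h$, and both preserve $Q$. By Schur's lemma they differ on $Q$ by a scalar, and squaring shows that this scalar is $\pm1$. Since $Q+\bar Q=\mathfrak q_{\mathbb C}$, it follows that $\varphi\theta_1\varphi^{-1}$ is $\theta_1'$ or $\sigma\theta_1'=\theta_2'$. Then $\varphi\theta_2\varphi^{-1}=\sigma\varphi\theta_1\varphi^{-1}$ is the other one. ∎

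**Proof of the Corollary.** In (1), "if" is the Theorem and "only if" is clear. By Step 1, every twist of the data is realized by a $\sim$-equivalent pair. So (1) gives the "if" part of (2).

Conversely, a pair $\sim$-equivalent to $(\theta_1,\theta_2)$ is conjugate to $(\theta_1,g\theta_2g^{-1})$ with $g$ inner. By (D) we may take $g=t\in\exp\operatorname{ad}\mathfrak a$, and then $g\theta_2g^{-1}=t^2\theta_2$. This commutes with $\theta_1$ only if $t^4=1$. So the pair is one of the twists of Step 1. ∎

## 5. The explicit table

The classification theorems are now proved. This section, which they do not depend on, recovers the table of [BI, §4.3]. That table gives the data, up to twist, of all pairs whose involutions are not inner conjugate.

**Normal form.** Twist so that $m\ge n$ on the simple roots. The Weyl group of $\tilde\Sigma$ is then that of $\Sigma$. It is realized in $\exp\operatorname{ad}\mathfrak h^\theta$, so it preserves $m$ and $n$. Hence $m\ge n$ on all indivisible roots, while twisting changes nothing at divisible roots. So each twist class has a normal form, obtained by *sorting*: put $(m,n)$ in decreasing order at each indivisible root.

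The $\sim$-class of a pair depends only on the inner conjugacy classes of its two involutions. It therefore suffices to compute one commuting example for each combination of classes.

**Weights.** Let $I_{a,b}=\operatorname{diag}(-1_a,1_b)$ with $a\le b$. Let $J$ denote a complex structure on $\mathbb R^N$ or $\mathbb H^N$. Let $\kappa$ and $j$ denote a real and a quaternionic structure on $\mathbb C^N$. The fixed algebras of $J,\kappa,j$ are unitary, orthogonal and symplectic, respectively.

Say that an $\mathfrak a$-module $V$ has *shape* $(r,\mu,z)$ if its weights are $\pm e_1,\dots,\pm e_r$, each $\mu$ times, and $0$, occurring $z$ times. The standard matrix forms of $\mathfrak a$ [He, Ch. X, §2] give these shapes for the defining modules:

- $(a,1,b-a)$ for $I_{a,b}$ on $\mathfrak{so}(a+b)$ or $\mathfrak{su}(a+b)$;
- $(a,2,2b-2a)$ for $I_{a,b}$ on $\mathfrak{sp}(a+b)$;
- $(r,1,0)$ for $J$ on $\mathfrak{sp}(r)$;
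- $(r,2,z)$ for $J$ on $\mathfrak{so}(4r+z)$, where $z=0$ or $2$.

The multiplicities of $(e_i,\ e_i\pm e_j,\ 2e_i)$ are $\bigl(\mu z,\mu^2,\binom\mu2\bigr)$ in $\Lambda^2V$ and $\bigl(\mu z,\mu^2,\binom{\mu+1}2\bigr)$ in $S^2V$. In $V\otimes V$ they are the sum of the two.

### Classical algebras

The two operators are chosen to commute, except in the rows marked †, where they anticommute and $k=2r+1$. The operator $J'$ is $J$ with its sign changed on one invariant plane. The product of the operators gives $\mathfrak h$.

The fifth column describes $\mathfrak h_{\mathbb C}$ and $\mathfrak q_{\mathbb C}$ as $\mathfrak a$-modules, up to trivial summands. The last lists $(m,n)$ on $e_i$, $e_i\pm e_j$ and $2e_i$, before sorting.

| $\mathfrak g$ | operators | $\mathfrak h$ | $(r,\mu,z)$ | $\mathfrak h_{\mathbb C}$; $\mathfrak q_{\mathbb C}$ | $(m,n)$ |
|---|---|---|---|---|---|
| $\mathfrak{su}(a+b)$ | $\kappa,I_{a,b}$ | $\mathfrak{so}(a+b)$ | $(a,1,b-a)$ | $\Lambda^2V$; $S^2V$ | $(z,z),(1,1),(0,1)$ |
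| $\mathfrak{su}(2a+2b)$ | $j,I_{2a,2b}$ | $\mathfrak{sp}(a+b)$ | $(a,2,2b-2a)$ | $S^2V$; $\Lambda^2V$ | $(2z,2z),(4,4),(3,1)$ |
| $\mathfrak{su}(2k)$ † | $j,I_{k,k}$ | $\mathfrak{so}(2k)$ | $(r,2,2)$ | $\Lambda^2V$; $S^2V$ | $(4,4),(4,4),(1,3)$ |
| $\mathfrak{so}(2a+2b)$ | $J,I_{2a,2b}$ | $\mathfrak u(a+b)$ | $(a,1,b-a)$ | $V\otimes V$; $2\Lambda^2V$ | $(2z,2z),(2,2),(1,0)$ |
| $\mathfrak{so}(2k)$ † | $J,I_{k,k}$ | $\mathfrak{so}(k)+\mathfrak{so}(k)$ | $(r,1,1)$ | $2\Lambda^2V$; $V\otimes V$ | $(2,2),(2,2),(0,1)$ |
| $\mathfrak{so}(4r+4)$ | $J,J'$ | $\mathfrak{so}(4r+2)+\mathbb R$ | $(r,2,2)$ | $\Lambda^2V$; $2V$ | $(4,4),(4,0),(1,0)$ |
| $\mathfrak{sp}(a+b)$ | $J,I_{a,b}$ | $\mathfrak u(a+b)$ | $(a,1,b-a)$ | $V\otimes V$; $2S^2V$ | $(2z,2z),(2,2),(1,2)$ |

In the first † row, $\mathfrak h^\theta=\mathfrak u(k)$. In the second, $\theta$ swaps the two summands. There are two further families.

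- Take $I_{a,b}$ and $I_{c,d}$ on $\mathbb F^N$, where $a<c\le d<b$ and $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ has real dimension $\delta$. Then $\mathfrak h$ is block diagonal on $\mathbb F^{a+d}\oplus\mathbb F^{c-a}$, and $\mathfrak q$ is the off-diagonal block. The involution $\theta$ is $I_{a,d}$ on the first block and trivial on the second. So $r=a$, and the multiplicities are $(\delta(d-a),\delta(c-a))$, $(\delta,0)$, $(\delta-1,0)$.
- Take $\kappa,j:(u,v)\mapsto(\bar v,\pm\bar u)$ on $\mathbb C^k\oplus\mathbb C^k$. Then $\mathfrak h$ is block diagonal, and $\mathfrak a$ consists of the matrices $\operatorname{diag}(D,D)$ with $D\in\mathfrak{su}(k)$ diagonal. The data are $A_{k-1}$ with $(2,2)$.

This list is complete. The inner conjugacy classes of involutions are represented by $I_{a,b},\kappa,j,J$. On $\mathbb R^{4k}$ there are two classes $J,J'$, interchanged by a reflection. For $\mathfrak{so}(8)$ one must add images under triality. However, a commuting pair generates a subgroup of order at most $2$ in $S_3$, so after conjugation both involutions come from $O(8)$.

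The only combination not treated is $j$ or $J$ with $I_{a,b}$, for $a\ne b$ both odd. If these involutions commuted, $j$ or $J$ would preserve or interchange the two eigenspaces. Both are impossible.

### Exceptional algebras

By Cartan's list, the inner conjugacy class of an involution is determined by its trace on $\mathfrak g$:

| FI | FII | EI | EII | EIII | EIV | EV | EVI | EVII | EVIII | EIX |
|---|---|---|---|---|---|---|---|---|---|---|
| $-4$ | $20$ | $-6$ | $-2$ | $14$ | $26$ | $-7$ | $5$ | $25$ | $-8$ | $24$ |

The order is that of Lemma 1. There are eleven combinations of two distinct classes in the same algebra.

As in [HY], we start from $\sigma$ and its isotropy module [HY, Table 1]. We take $\theta_1\in\exp\operatorname{ad}\mathfrak h$ inducing the indicated operator on the first summand of $\mathfrak h$, and put $\theta_2=\sigma\theta_1$. Their traces are $\operatorname{tr}_{\mathfrak h}\theta_1\pm\operatorname{tr}_{\mathfrak q}\theta_1$. Two formulas give the weights and traces, and show that $\theta_1^2=1$ on $\mathfrak q$.

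*Exterior powers.* The $\mathfrak a$-character of $\Lambda^p=\Lambda^pV$ is the coefficient of $y^p$ in
$$(1+y)^z\prod_{i=1}^r(1+yx_i)^\mu(1+yx_i^{-1})^\mu .$$
The trace of an operator $s$ on $\Lambda^p$ is the coefficient of $y^p$ in $\det(1+ys)$.

*Spinors.* Using $J$, write the spin module of $\mathfrak{so}(2k)$ as $\Lambda\mathbb C^k=\Delta^{\rm ev}\oplus\Delta^{\rm odd}$. For even $k$, the choice between $J$ and $J'$ lets us give either half-spin module either parity. The $\mathfrak a$-characters are the even and odd parts in $y$ of
$$(1+y)^{k-2r}\prod_{i=1}^r(x_i+x_i^{-1}+2y),\qquad r=\lfloor k/2\rfloor .$$
Indeed, on each of the $r$ summands $\mathbb R^4$, the algebra $\mathfrak a$ acts through the ideal of $\mathfrak{so}(4)$ containing $J$. That ideal acts by its standard representation on $\Lambda^{\rm ev}\mathbb C^2$ and trivially on $\Lambda^1\mathbb C^2$.

The lift $\exp(\pi J/2)$ of $J$ acts on $\Lambda^p\mathbb C^k$ by $i^{p-k/2}$. For $k=5$ we multiply it by an element of the central circle, so that it acts by $i^p$ on $\Delta^{\rm ev}$.

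This gives the following rows. The nonzero weights of $\mathfrak q_{\mathbb C}$ are listed up to signed permutations, with multiplicities in brackets, and $w=e_1+e_2+e_3+e_4$. The function $m$ comes from the shape, as before. The last column gives the sorted data by increasing root length.

| $\mathfrak h$; $\mathfrak q_{\mathbb C}$ | operator | traces | classes | weights of $\mathfrak q_{\mathbb C}$ | data |
|---|---|---|---|---|---|
| $\mathfrak{sp}(3)+\mathfrak{sp}(1)$; $2(\Lambda^3-\Lambda^1)$ | $I_{1,2}$ | $8\pm12$ | FI, FII | $e_1[4]$, $2e_1[4]$ | $BC_1$: $(4,4),(3,4)$ |
| $\mathfrak{sp}(4)$; $\Lambda^4-\Lambda^2$ | $J$ | $-4\pm2$ | EI, EII | $e_1+e_2[1]$, $w[1]$ | $F_4$: $(1,1),(1,0)$ |
| same | $I_{2,2}$ | $4\pm10$ | EI, EIII | $e_1+e_2[4]$, $2e_1[3]$, $2e_1+2e_2[1]$ | $BC_2$: $(4,4),(3,3),(0,1)$ |
| same | $I_{1,3}$ | $12\pm14$ | EII, EIV | $e_1[8]$, $2e_1[5]$ | $BC_1$: $(8,8),(3,5)$ |
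| $\mathfrak{so}(10)+\mathbb R$; $\Delta^{\rm ev}+\Delta^{\rm odd}$ | $J$ | $6\pm8$ | EII, EIII | $e_1[4]$, $e_1+e_2[2]$ | $BC_2$: $(4,4),(4,2),(1,0)$ |
| $\mathfrak{su}(8)$; $\Lambda^4$ | $I_{4,4}$ | $-1\pm6$ | EV, EVI | $e_1+e_2[2]$, $w[1]$ | $F_4$: $(2,2),(1,0)$ |
| same | $I_{2,6}$ | $15\pm10$ | EVI, EVII | $e_1[8]$, $e_1+e_2[6]$ | $BC_2$: $(8,8),(6,2),(1,0)$ |
| $\mathfrak{so}(12)+\mathfrak{sp}(1)$; $2\Delta^{\rm odd}$ | $J$ | $9\pm16$ | EV, EVII | $e_1+e_2[4]$ | $C_3$: $(4,4),(1,0)$ |
| $\mathfrak{so}(16)$; $\Delta^{\rm ev}$ | $J$ | $8\pm16$ | EVIII, EIX | $e_1+e_2[4]$, $w[1]$ | $F_4$: $(4,4),(1,0)$ |

Two combinations remain.

*EI and EIV.* The fourth row gives a Klein four-group with involutions of classes EI, EII, EIV and common fixed algebra $\mathfrak{sp}(3)+\mathfrak{sp}(1)$. For its pair (EI, EIV) we have $\mathfrak h=\mathfrak{su}(6)+\mathfrak{sp}(1)$ and $\mathfrak q_{\mathbb C}=2\Lambda^3\mathbb C^6$, and $\theta$ acts on $\mathfrak{su}(6)$ by $j$. The weights of $\mathfrak a$ on $\mathbb C^6$ are $e_1,e_2,e_3$, each twice, with sum zero. Since $2e_1+e_3=e_1-e_2$, the data are $A_2$ with $(4,4)$.

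*EIII and EIV.* Take $\mathfrak h=\mathfrak f_4$. Then $\mathfrak q$ has dimension $26$, and its nonzero weights are the short roots. Let $\theta_1$ act by $-1$ on exactly the weights $\frac12(\pm1,\pm1,\pm1,\pm1)$. The traces are $20\pm6$, and $\theta$ has class FII, of rank one. The line $\mathfrak a$ can be chosen in the $\mathfrak{su}(2)$ of one of these short roots, so it is conjugate in $F_4$ to the first coordinate axis. Counting roots and short roots with first coordinate $\frac12$ or $1$ gives $BC_1$ with $(8,8),(7,1)$.

After sorting, these nine classical families and eleven exceptional cases are exactly the entries of the table in [BI].
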